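# q-deformed supersymmetric t-J model with a non-diagonal boundary

Claude

*Autonomous unpublished manuscript*

**Abstract**

The boundary states of the semi-infinite $U_q[\widehat{sl(M|N)}]$ chain, $M>N$, and their duals are constructed for diagonal K-matrices and for K-matrices with a generic non-diagonal $2\times2$ block. For the diagonal K-matrices we evaluate the one-point functions as Lambert series in every rank. For the q-deformed supersymmetric t-J model we evaluate them for the non-diagonal boundary as well.

## 1 Introduction

The q-deformed supersymmetric t-J model is a basic example of a correlated electron chain governed by a quantum affine superalgebra. The level-one bosonization of $U_q[\widehat{sl(M|N)}]$ [1] allowed it to be treated on the infinite lattice [2] by the vertex operator method [3]. For a semi-infinite lattice the method was set up in [4], where the boundary states and the boundary magnetization of the XXZ chain with a diagonal K-matrix were found.

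Hou, Yang, Zhang and Zhen [5] carried this over to the t-J model with a one-parameter diagonal K-matrix. They proposed bosonic boundary states and wrote the one-point functions as double integrals of infinite products. Kojima [6] later obtained a different formula for the dual boundary state and proved it for diagonal K-matrices of any rank, without computing correlation functions. For $U_q(\widehat{sl_n})$ the one-point functions are known as $(n-1)$-fold integrals [7], and their difference equations have been solved for a free boundary [8].

As far as we know, this method has handled off-diagonal boundary terms only for the XXZ chain with a triangular K-matrix [9,10]. The general non-diagonal case is posed as an open problem in [10]. Separation of variables reaches non-diagonal boundaries of the XXZ chain [11,12], but does not give boundary states in level-one modules.

In this paper we obtain three results.

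1. For all $M>N\ge0$, $M\geq 2$, we construct the boundary state and its dual when the K-matrix contains a generic non-diagonal $2\times2$ block. They are given by (3.11). The case $(M|N)=(2|0)$ supplies the boundary states for the problem of [10].
2. For the same ranks and diagonal K-matrices with two eigenvalues, we construct both states and evaluate all one-point functions without integrals. The result is (4.5). It includes the model of [5].
3. For the t-J model with the three-parameter non-diagonal boundary, we evaluate all one-point functions. The result is (4.8).

The Gaussian ansatz and the use of the symmetry $w\to1/w$ of integrands come from [4]. Our non-diagonal construction is modelled on the vertex-face correspondence. Gaussian states of face type occur in [13], and the operator that converts them is of the kind introduced by Babelon and Rosengren [14]. The triangular states of [9] likewise apply a q-exponential to a Gaussian state. We use these works as motivation and verify the formulae directly.

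Section 2 sets up the model, section 3 constructs the boundary states, and section 4 computes the one-point functions. The appendices contain the bosonization, the Gaussian calculations and the Askey–Wilson formulae.

## 2 Boundary q-deformed supersymmetric t-J model

### 2.1 The model on a finite lattice

Fix $0<|q|<1$ and write
$$\lambda=q-q^{-1},\qquad [m]=\frac{q^m-q^{-m}}{\lambda},\qquad [X,Y]_t=XY-tYX,\qquad \sigma_z(r)=(1-rz)(1-r/z).$$
Let $M>N\ge0$, $M\ge2$, $n=M+N$ and $h=M-N$. Put $\nu_j=1$ for $j\le M$ and $\nu_j=-1$ for $j>M$, and set
$$t_j=q^{\nu_j},\qquad \mu_j=\nu_1+\dots+\nu_j .$$
The space $V$ has basis $v_1,\dots,v_n$, with $v_j$ odd exactly for $j\le M$. The t-J model is the case $(M|N)=(2|1)$.

Up to a scalar, the R-matrix in braid form is $\check R(z)=z\check R-\check R^{-1}$. The Hecke generator $\check R$ is given by
$$\check R\,v_i\otimes v_i=\nu_it_i\,v_i\otimes v_i,\qquad \check R\,v_i\otimes v_j=-(-1)^{[v_i][v_j]}v_j\otimes v_i+\lambda\,\delta_{i<j}\,v_i\otimes v_j\quad(i\ne j).\tag{2.1}$$
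An open chain is integrable [15] if its K-matrix, acting on the right-hand factor, satisfies
$$\check R(z/w)K_1(z)\check R(zw)K_1(w)=K_1(w)\check R(zw)K_1(z)\check R(z/w).\tag{2.2}$$
By [16], equation (2.2) is solved by
$$K(z)=\frac{\varphi(z)}{\varphi(1/z)}\,\frac{1-z\kappa}{1-\kappa/z}\tag{2.3}$$
whenever $\kappa_1\check R\kappa_1$ commutes with $\check R$. The boundary term of the Hamiltonian is then $-\kappa(1-\kappa)^{-1}$, up to a constant. We consider two families:
$$\text{(I)}\ \ \kappa=r\,\mathbf 1_L\oplus0\quad(1\le L<n),\qquad\quad\text{(II)}\ \ \kappa=\begin{pmatrix}r_1+r_2&\beta\\ \gamma&0\end{pmatrix}\oplus0,\quad \beta\gamma=-r_1r_2 .\tag{2.4}$$
In case II we assume $\gamma\ne0$ and $r_1\notin q^{2\mathbb Z}r_2$. The $2\times2$ block of $K(z)$ is then the generic three-parameter six-vertex K-matrix.

Both families satisfy the condition on $\kappa$. The operator $\kappa_1\check R\kappa_1$ vanishes unless both tensor factors lie in the non-zero block of $\kappa$, which settles case I. In case II, $q-\check R$ has rank one on this subspace. By the Cayley–Hamilton identity, its left and right eigenvectors are eigenvectors of $\kappa_1\check R\kappa_1$.

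### 2.2 The model on a semi-infinite lattice

We take $\varphi=\varphi_0\varphi_\kappa$, where
$$\varphi_0(z)=\frac{(q^{2h+2}z^2;q^{4h})_\infty}{(q^{4h}z^2;q^{4h})_\infty},\qquad
\varphi_\kappa(z)=\frac{(q^{2h}rz;q^{2h})_\infty}{(q^{2h-2\mu_L}rz;q^{2h})_\infty}\ \ \text{(I)},\qquad
\varphi_\kappa(z)=\prod_{i=1}^2\frac{(q^{2h}r_iz;q^{2h})_\infty}{(q^{2h-2}r_iz;q^{2h})_\infty}\ \ \text{(II)}.\tag{2.5}$$
For $(M|N)=(2|1)$ and $L=1$, (2.3) is exactly the K-matrix of [5].

The space of states is the level-one vacuum Fock module $\mathcal H$ of appendix A. The type I vertex operators $\Phi_j,\Phi^*_j$ satisfy the invertibility relation [2,17]
$$c_0\sum_j\nu_j\Phi_j^*(z)\Phi_j(z)=\mathrm{id}\tag{2.6}$$
with a non-zero constant $c_0$. As in [4,5], the transfer matrix and the local operators on the first site are
$$T_B(z)=c_0\sum_{i,j}\nu_i\Phi_i^*(1/z)K_{ij}(z)\Phi_j(z),\qquad E_{ij}=c_0\,\nu_j\Phi_i^*(z)\Phi_j(z).\tag{2.7}$$
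The homogeneous chain corresponds to $z=1$ in $E_{ij}$.

## 3 The boundary states

Regard $\Phi$ as a column and $\Phi^*$ as a row. We construct $|B\rangle$ and $\langle B|$, in the graded completions of $\mathcal H$ and its dual, such that
$$\frac{(1-z\kappa)\Phi(z)|B\rangle}{\varphi(1/z)}\quad\text{and}\quad\frac{\langle B|\Phi^*(z)(1-z\kappa)^{-1}}{\varphi(z)}\quad\text{are invariant under }z\to1/z.\tag{3.1}$$
Equivalently, $K(z)\Phi(z)|B\rangle=\Phi(1/z)|B\rangle$ and $\langle B|\Phi^*(1/z)K(z)=\langle B|\Phi^*(z)$. By (2.6), both states are then eigenvectors of $T_B(z)$ with eigenvalue 1.

### 3.1 Gaussian states

Appendix A defines currents $F_0,\dots,F_n$. Their ends are $F_0(z)=\Phi_1^*(z)$ and $F_n(q^hz)=\Phi_n(z)$. We write $F_j(w)=\sum_mF_{j,m}w^{-m}$ and $f_j=F_{j,0}$.

Let $p$ be a parameter, which equals $q^{2h}$ in (3.1). We call a ket-valued function of $w$ *symmetric* or *antisymmetric* if its components are Laurent polynomials with that property under $w\to p/w$. For bra-valued functions the reflection is $w\to1/w$. An antisymmetric function has zero constant term.

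We expand in the overall scale of $\kappa$, so that factors such as $1-r_2w^{\pm1}$ are invertible. Each coefficient of the resulting relations is polynomial in this scale, so they also hold for numerical $\kappa$.

With the oscillators of appendix A, put $|G\rangle=e^{\mathcal F}|0\rangle$ and $\langle G|=\langle0|e^{\mathcal G}$, where
$$\begin{aligned}\mathcal F&=\sum_{m>0}\Big\{\frac1m\sum_{i,j=1}^{n-1}C^{-1}_{ij}(m)\,\alpha_{i,-m}\Big(\tau_{j,m}-\frac{p^m}2\alpha_{j,-m}\Big)+p^m\sum_{j>M}\eta^j_{-m}\xi^j_{-m}\Big\},\\
\mathcal G&=\sum_{m>0}\Big\{\frac1m\sum_{i,j=1}^{n-1}C^{-1}_{ij}(m)\,\alpha_{i,m}\Big(\tau^*_{j,m}-\frac12\alpha_{j,m}\Big)+\sum_{j>M}\xi^j_m\eta^j_m\Big\}.\end{aligned}\tag{3.2}$$
The linear coefficients are specified by series $g_j(w)=1+O(1/w)$ and $g_j^*(w)=1+O(w)$ through
$$e^{-\sum_m\tau_{j,m}w^{-m}/m}=g_j(w)\,\ell_j(p/w^2),\qquad e^{\sum_m\tau^*_{j,m}w^m/m}=g_j^*(w)\,\ell_j(w^2),\qquad \ell_j(x)=\Big(\frac{1-x}{1-q^2x}\Big)^{a_{jj}/4}.\tag{3.3}$$
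For $j=0,n$ we define $\log g_j$ and $\log g_j^*$ by the linear combinations (A.2), taken in each power of $w$. Appendix B shows that, for $1\le j<n$,
$$\begin{aligned}&F_j(w)|G\rangle/g_j(w)\quad\text{and}\quad\langle G|F_j(w)/g_j^*(w)&&\text{are antisymmetric},\\
&\frac{F_n(y)|G\rangle}{\varphi_0(p^{1/2}/y)\,g_n(y)}\quad\text{and}\quad\frac{\langle G|F_0(x)}{\varphi_0(x)\,g_0^*(x)}&&\text{are symmetric}.\end{aligned}\tag{3.4}$$

Two identities carry these properties from one current to the next. Let $X(u)$ and $Y(w)$ satisfy the exchange relation (A.4) with parameter $t$. In modes it reads
$$u[X(u),Y_m]_t=t[X(u),Y_{m+1}]_{1/t}.\tag{3.5}$$
Put $\tilde Y(u)=[X(u),Y_0]_t$. The case $m=0$ gives
$$(Y_0-cY_1)|\Psi\rangle=0\ \Longrightarrow\ (1-cu/t)\tilde Y(u)|\Psi\rangle=-(tY_0-ct^{-1}Y_1)X(u)|\Psi\rangle,\tag{3.6}$$
$$\langle\Psi|(Y_0-cY_1)=0\ \Longrightarrow\ (1-ctu)\langle\Psi|\tilde Y(u)=\langle\Psi|X(u)(Y_0-ct^2Y_1).\tag{3.7}$$
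In (3.6), $Y$ may be a column and $c$ a matrix whose entries commute with $X$.

### 3.2 The diagonal boundary

In case I the boundary states are $|G\rangle$ and $\langle G|$ with
$$g_L(w)=1-\frac{pb}w,\qquad g_L^*(w)=\frac1{1-bw},\qquad b=rq^{-\mu_L},\tag{3.8}$$
and $g_j=g_j^*=1$ for the other $1\le j<n$. Then (A.2) gives $g_0^*(z)=(1-rz)\varphi_\kappa(z)$ and, at $p=q^{2h}$, $g_n(q^hz)=\varphi_\kappa(1/z)$. By (3.4), $f_j$ annihilates both states for $j\neq L$, and $(1-bw)F_L(w)$ is antisymmetric on both.

Put $Y^{(L)}=F_L$ and $Y^{(j)}(u)=[F_j(u),Y_0^{(j-1)}]_{t_j}$ for $j>L$. Distant currents commute, so $Y^{(j-1)}$ has the same exchange relation with $F_j$ as $F_{j-1}$ has. For the same reason $Y^{(n)}(q^hz)=\pm\Phi_L(z)$.

By induction with (3.6), $(1-rq^{-\mu_j}u)Y^{(j)}(u)|G\rangle$ is a constant operator applied to $F_j(u)|G\rangle$. For $j<n$ it is therefore antisymmetric, and its vanishing constant term is the hypothesis of the next step. For $j=n$ we find that $(1-rz)\Phi_L(z)|G\rangle$ is a constant operator applied to $\Phi_n(z)|G\rangle$. For $j\ne L$, $\Phi_j|G\rangle$ is a multiple of $f_j\Phi_{j+1}|G\rangle$. This proves the first half of (3.1).

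For the dual state, put $Y^{(j-1)}(u)=[F_{j-1}(u),Y_0^{(j)}]_{t_j}$ for $j\le L$. The same induction with (3.7) shows that $(1-rz)\langle G|\Phi^*_{L+1}(z)$ equals $\langle G|\Phi_1^*(z)$ times a constant operator. For $j\ne L$, $\langle G|\Phi^*_{j+1}$ is a multiple of $\langle G|\Phi_j^*f_j$. This proves the second half.

### 3.3 The non-diagonal boundary

Assume first that $n\ge3$. In case II we take
$$g_1=\frac{1-pq^{-1}r_1/w}{1-pq^{-3}r_2/w},\qquad g_2=1-\frac{pq^{-2}r_2}w,\qquad g_1^*=\frac{1-qr_2w}{1-q^{-1}r_1w},\qquad g_2^*=\frac1{1-r_2w},\tag{3.9}$$
and $g_j=g_j^*=1$ for $3\le j<n$. The identities $q^{-2m}[2m]-q^{-3m}[m]=q^{-m}[m]$ and $q^m[(h-1)m]-[(h-2)m]=q^{(h-1)m}[m]$ give
$$g_0^*(z)=(1-r_1z)\varphi_\kappa(z),\qquad g_n(q^hz)=\varphi_\kappa(1/z)\ \text{ at }p=q^{2h}.\tag{3.10}$$
Let $e$ and $f=f_1$ be the Chevalley generators of the first $U_q(sl_2)$. The boundary states are
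$$\boxed{\ |B\rangle=U|G\rangle,\quad\langle B|=\langle G|U',\qquad U=\sum_{l,m\ge0}c_{lm}\,e^lf^m,\quad U'=\sum_{l,m\ge0}c'_{lm}\,f^me^l,\ }\tag{3.11}$$
where
$$c_{lm}=\frac{q^{-l(l+1)/2}(r_2/\gamma)^l}{[l]!}\cdot\frac{q^{-m(m-1)/2}\,\gamma^m}{[m]!\prod_{i=1}^m(r_1-q^{-2i}r_2)},\qquad c'_{lm}=c_{lm}\big|_{q\to1/q,\ \gamma\to-\gamma}.$$
The sums are finite in each degree, because $e$ and $f$ preserve the degree and are locally nilpotent. The proof of (3.1) has three steps.

**Step 1: the Gaussian states.** Let $X$ be $F_0$ or $F_2$, and set
$$X'=[X,f]_q,\qquad \mathbf X=\begin{pmatrix}X'\\X\end{pmatrix},\qquad \mathbf X^*=(X,\,-q^{-1}X'),\qquad \hat\kappa=\begin{pmatrix}r_1&-\lambda r_2f\\0&r_2\end{pmatrix}.$$
For $X=F_0$ we have $\mathbf X^*=(\Phi_1^*,\Phi_2^*)$. By (3.5),
$$[X(u),F_{1,1}]_{1/q}=q^{-1}uX',\qquad u[X(u),F_{1,-1}]_q=q(X'+\lambda fX)=q^{-1}X'+\lambda Xf.$$

Put $b=r_1/q$. By (3.4), $(1-a/w)(1-bw)F_1(w)$ is antisymmetric on $|G\rangle$ for $a=pq^{-3}r_2$, and on $\langle G|$ for $a=qr_2$. So $(1+ab)f-bF_{1,1}-aF_{1,-1}$ annihilates the corresponding state. We commute this operator through $X(u)$. With $c=q^{-2}r_2$ and $a=pc/q$, the result is
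$$(1-pc/u)\big[(1-q^{-2}r_1u)X'+\lambda cu\,fX\big]|G\rangle=Z(u)X|G\rangle,\tag{3.12}$$
$$(1-r_2/u)\langle G|\big[(1-r_1u)X'+q\lambda r_2u\,Xf\big]=\langle G|X\,Z^*(u),\tag{3.13}$$
where
$$\begin{aligned}Z(u)&=\big[\lambda c(u+p/u-pc)-q(1+ab)\big]f+q^{-1}bF_{1,1}+qaF_{1,-1},\\ Z^*(u)&=\big[q\lambda r_2(u+1/u-r_2)+1+r_1r_2\big]f-qr_1F_{1,1}-qr_2F_{1,-1}.\end{aligned}$$
These operators satisfy $Z(p/u)=Z(u)$ and $Z^*(1/u)=Z^*(u)$.

Multiply (3.12) by $1-cu$ and (3.13) by $1-r_2u$. The prefactors on the left become symmetric and may be divided out. Let adj denote the adjugate matrix. Using (3.4) and (3.10), we obtain
$$\begin{aligned}X=F_2:&\quad(1-q^{-2}u\hat\kappa)\mathbf X(u)|G\rangle\ \text{ and }\ \langle G|\mathbf X^*(u)\,\mathrm{adj}(1-u\hat\kappa)\ \text{ are antisymmetric};\\
X=F_0:&\quad\langle G|\mathbf X^*(u)(1-u\hat\kappa)^{-1}/\varphi(u)\ \text{ is symmetric}.\end{aligned}\tag{3.14}$$

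Next put $Y(w)=[F_1(w),f_2]_q$. The operator $f_2-r_2F_{2,1}$ annihilates $\langle\Psi|=\langle G|$ and $\langle\Psi|=\langle G|F_0(x)$. For both, (3.7) gives
$$(1-qr_2w)\langle\Psi|Y(w)=\langle\Psi|F_1(w)(f_2-q^2r_2F_{2,1}).$$
In particular $(1-bw)\langle G|Y(w)$ is antisymmetric. A second use of (3.7) gives
$$(1-r_1x)\langle G|\Phi_3^*(x)=q^{-2}\oint\frac{dw}{2\pi iw}\oint\frac{du}{2\pi iu}\,\frac{(1-qr_1w)(1-q^2r_2u)}{1-qr_2w}\,\langle G|F_0(x)F_1(w)F_2(u).\tag{3.15}$$
Hence $\langle G|\Phi_3^*(x)/\varphi(x)$ is symmetric. The same follows for $\Phi_j^*$ with $j>3$, since $\langle G|f_{j-1}=0$.

**Step 2: passing from $\hat\kappa$ to $\kappa$.** Let $\Pi$ be the projection onto $sl_2$-weight zero. On the tensor product of a locally finite module with $\mathbb C^2$, we claim
$$\Delta(U)\,\hat\kappa\,\Pi=\kappa\,\Delta(U)\,\Pi,\qquad\hat\kappa\,\Pi\,\Delta(U')=\Pi\,\Delta(U')\,\kappa.\tag{3.16}$$
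Here $\kappa$ means its $2\times2$ block. By the coproduct (A.6), the coefficient of $e^lf^m$ in $\Delta(U)\Pi$ is
$$\begin{pmatrix}q^{-m}c_{lm}+q^{l-2m-1}[l+1][m+1]c_{l+1,m+1}&q^{l-m+1}[l+1]c_{l+1,m}\\ [m+1]c_{l,m+1}&q^mc_{lm}\end{pmatrix}
=\begin{pmatrix}\frac{r_1}\gamma[m+1]c_{l,m+1}&\frac{r_2}\gamma q^{-m}c_{lm}\\ [m+1]c_{l,m+1}&q^mc_{lm}\end{pmatrix}.$$
The first column is an eigenvector of $\kappa$ with eigenvalue $r_1$. On either side of the first equation in (3.16), the second column is
$$r_2c_{lm}\big(\gamma^{-1}((r_1+r_2)q^{-m}-r_1q^m),\ q^{-m}\big)^T .$$

Similarly, the coefficient of $f^me^l$ in $\Pi\Delta(U')$ is
$$\begin{pmatrix}q^{-m}c'_{lm}&q^{m-l-1}[l+1]c'_{l+1,m}\\ [m+1]c'_{l,m+1}&q^mc'_{lm}+q^{2m-l+1}[l+1][m+1]c'_{l+1,m+1}\end{pmatrix}
=\begin{pmatrix}q^{-m}c'_{lm}&-\frac{r_2}\gamma q^mc'_{lm}\\ [m+1]c'_{l,m+1}&-\frac{r_1}\gamma[m+1]c'_{l,m+1}\end{pmatrix}.$$
The second row is a left eigenvector of $\kappa$ with eigenvalue $r_2$. On either side of the second equation, the first row is $c'_{lm}\big((r_1+r_2)q^{-m}-r_2q^m,\ \beta q^{-m}\big)$. This proves (3.16).

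**Step 3: the states (3.11).** By (A.7), $\mathbf XU=\Delta(U)\mathbf X$ and $U'\mathbf X^*=\mathbf X^*\Delta(U')$. Therefore (3.14) holds with $G$ replaced by $B$ and $\hat\kappa$ by $\kappa$. The $\Phi_j^*$ with $j\ge3$ commute with $U'$, so the second half of (3.1) follows.

The $F_j$ with $j\ge3$ commute with $U$, so they satisfy (3.4) on $|B\rangle$. Now run the induction of section 3.2, starting from the column $Y^{(2)}=\mathbf X$ with $X=F_2$ and the matrix $q^{-2}\kappa$. It shows that $(1-z\kappa)\Phi(z)|B\rangle$ is a column of constant operators applied to $\Phi_n(z)|B\rangle$. This proves the first half of (3.1).

For $n=2$, omit $g_2$ and $g_2^*$ from (3.9). The formula for $g_0^*$ is unchanged, while (A.2) now gives $g_n(q^2z)=(1-r_2/z)\varphi_\kappa(1/z)$. Since $\mathbf X(q^2z)=\Phi(z)$ for $X=F_2$, equations (3.12), (3.13) and (3.16) give (3.1) directly.

We shall also need
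$$\Pi\,U'U\,\Pi=\Pi.\tag{3.17}$$
On the spin-$j$ module, $j$ an integer, the left side is $\Pi$ times a scalar $u_j$, and $u_0=1$. Consider the two-dimensional weight-zero space of (spin $j+\frac12$)$\,\otimes\,\mathbb C^2$. By (3.16), $\Pi\Delta(U'U)\Pi$ commutes with $\hat\kappa$ there. So it preserves the $r_1$-eigenline of $\hat\kappa$, spanned by $\Psi\otimes v_1$ with $\Psi$ of weight $-1$. This line is not preserved by $\Delta(ef)$, so it has non-zero components of both spins $j$ and $j+1$. Hence $u_{j+1}=u_j$.

## 4 Correlation functions

We compute $\langle E_{ij}\rangle=\langle B|E_{ij}|B\rangle/\langle B|B\rangle$. To define the infinite sums we keep $p$ free. The component of $|B\rangle$ of degree $d$ is $O(p^{d/2})$. So $\langle B|B\rangle$ is an invertible power series, and $\langle B|\Phi^*_j(z_1)\Phi_i(z_2)|B\rangle$ is a power series in $z_1$ and $p^{1/2}/z_1$ whose coefficients are functions of $z_2/z_1$.

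We shall find that, at each order in $\kappa$, $\langle E_{ij}\rangle$ sums to a rational function of $p$ with no pole in $0<|p|<1$. We then set $p=q^{2h}$. The resulting series in $\kappa$ converge for small $\kappa$.

Put $x=z_1$, $y=q^hz_2$ and
$$D_{ij}(z_1,z_2)=\frac{\nu_j\langle B|\Phi_j^*(z_1)\Phi_i(z_2)|B\rangle}{\mathcal N(z_1,z_2)\,\langle B|B\rangle},\tag{4.1}$$
where $\mathcal N$ is fixed by requiring $\mathrm{tr}\,D=1$ at $\kappa=0$. By (2.6), $D_{ij}(z,z)=\langle E_{ji}\rangle$ and $\mathrm{tr}\,D(z,z)=1$ for every $\kappa$.

From now on $(a)_\infty=(a;p)_\infty$ and $\theta(a)=(a)_\infty(p/a)_\infty$. Take the product of $F_0(w_0),\dots,F_n(w_n)$ in any order with $F_0$ to the left of $F_n$. Appendix B shows that
$$\frac{\langle G|\prod_jF_j(w_j)|G\rangle}{\langle G|G\rangle}=\Omega(w_0,w_n)\prod_{j=0}^n\rho_j(w_j)\prod_{j=1}^{n-1}\theta(w_j^2)\prod_{j=1}^n\Lambda_j .\tag{4.2}$$
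Here $\Omega$ depends neither on the order nor on the $g_j,g_j^*$. If $F_{j-1}$ stands to the left of $F_j$, then $\Lambda_j=P_{t_j}(w_{j-1},w_j)$. Otherwise $\Lambda_j=-(w_{j-1}/w_j)P_{t_j}(w_j,w_{j-1})$. The remaining functions are
$$\begin{aligned}P_t(u,w)&=\frac1{(tw/u)_\infty(ptu/w)_\infty(tuw)_\infty(pt/uw)_\infty},\\ \rho_j(w)&=\prod_{i\ge0}g_j(p^{-i}w)\,g_j(p^{-i}/w)\,g_j^*(p^iw)\,g_j^*(p^{i+1}/w).\end{aligned}\tag{4.3}$$

The answers involve the Lambert series
$$S_t(r)=(1-p)\sum_{m\ge1}\frac{1-t^{2m}}{1-t^2}\,\frac{z^m-z^{-m}}{z-z^{-1}}\,\frac{r^{m-1}}{1-p^m}
=\frac{1-p}{1-t^2}\sum_{l\ge0}\Big(\frac{p^l}{\sigma_z(p^lr)}-\frac{t^2p^l}{\sigma_z(t^2p^lr)}\Big)\tag{4.4}$$
at $p=q^{2h}$. For $t=1$ the limit is understood.

### 4.1 The diagonal boundary

Put $s=q^{\mu_L}$, $t=q^{h-\mu_L}$ and $d_j=\nu_jq^{h-\mu_{j-1}-\mu_j}/[h]$. We show that
$$\boxed{\ \langle E_{jj}\rangle=d_j\,\sigma_z(r)S_t(r)\quad(j>L),\qquad\langle E_{jj}\rangle=d_j\,\frac{1-q^{2h}-(1-t^2)\sigma_z(r)S_t(r)}{t^2-q^{2h}}\quad(j\le L).\ }\tag{4.5}$$
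The off-diagonal $\langle E_{ij}\rangle$ vanish by weight conservation.

For $j\ne L$, the operator $f_j$ annihilates both states. By (A.5), $\langle\Phi_j^*\Phi_j\rangle$ and $\langle\Phi^*_{j+1}\Phi_{j+1}\rangle$ are then multiples of $\langle\Phi_j^*f_j\Phi_{j+1}\rangle$, in the ratio $t_jt_{j+1}$. So $D_{jj}/d_j$ is constant on each of the blocks $j\le L$ and $j>L$. The sums of $d_j$ over these blocks are $(t^2-q^{2h})/(1-q^{2h})$ and $(1-t^2)/(1-q^{2h})$. In particular $D_{jj}=d_j$ at $r=0$. Since $\mathrm{tr}\,D(z,z)=1$, it suffices to treat $j=L+1$.

Expand the commutators in (A.5) and drop the terms in which some $f_j$, $j\ne L$, reaches a boundary state. Up to a constant, $\langle\Phi^*_{L+1}\Phi_{L+1}\rangle$ equals
$$\langle F_0f_1\cdots f_{n-1}F_n\rangle+(-1)^Ls\,\langle f_L\cdots f_1F_0\,f_{L+1}\cdots f_{n-1}F_n\rangle .$$
In (4.2) we have $\rho_L(w)=1/(1-bw)$, and $\rho_j=1$ for the other $1\le j<n$. The composition rule (C.3) therefore removes every integration except the one over $w=w_L$. Up to a factor independent of $r$, this leaves
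$$\rho_0(x)\rho_n(y)\oint\frac{dw}{2\pi iw}\,\frac{\theta(w^2)}{1-bw}\Big[P_s(x,w)+\frac{sx}wP_s(w,x)\Big]P_t(w,y).$$

Since $\mu_L\ge1$, we have $|s|<1$. So we may integrate over $|w|=1$ when $|x|=1$, $|y|^2=|p|$, and $p$ and $r$ are small. With the Askey–Wilson weight $W$ of appendix C, the integrand is
$$(1-s^2)\,W(w)\,\frac{(w-s/x)(1-b/w)}{(w-1/w)\,\sigma_w(b)} .$$
Averaging over $w\to1/w$ replaces $(w-s/x)(1-b/w)/(w-1/w)$ by $(1-r/x)/2$. We obtain the two-point function
$$D_{jj}(z_1,z_2)=d_j\,\rho_0(x)\rho_n(y)\,(1-r/x)\ \mathbb E_{s,t}\Big[\frac1{\sigma_w(r/s)}\Big]\qquad(j>L),\tag{4.6}$$
where $\mathbb E_{s,t}$ is the normalized average with weight $W$. By (C.2), its coefficients in $r$ are regular for $0<|p|<1$.

At $z_1=z_2=z$, (A.2) and the identity $[(h-\mu_L)m]+q^{hm}[\mu_Lm]=s^m[hm]$ give $\rho_0\rho_n=1-rz$. At $p=q^{2h}$ the average equals $S_t(r)$, by (C.6). This proves (4.5).

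For the model of [5] we have $t=1$. At $z=1$ the result is
$$\langle E_{11}\rangle=1,\qquad\langle E_{22}\rangle=-\langle E_{33}\rangle=(q^{-2}-1)(1-r)^2\sum_{l\ge0}\frac{q^{2l}(1+q^{2l}r)}{(1-q^{2l}r)^3}.\tag{4.7}$$
For $(M|N)=(2|0)$, (4.5) gives
$$\langle E_{11}-E_{22}\rangle=-1-2(1-r)^2\sum_{l\ge1}\frac{(-q^2)^l}{(1-q^{2l}r)^2},$$
which agrees with [4].

### 4.2 The non-diagonal boundary

Let $(M|N)=(2|1)$ and let $\kappa$ be of type II. Define
$$\zeta=\frac{\sigma_z(r_1)\sigma_z(r_2)}{q^2-r_1r_2}\cdot\frac{r_1S_1(r_1)-r_2S_1(r_2)}{r_1-r_2},\qquad\omega=\frac{\zeta-1}{1-r_1r_2}.$$
We show that
$$\boxed{\ \langle E_{11}\rangle=1-r_1r_2\,\omega,\quad\langle E_{22}\rangle=1+\omega,\quad\langle E_{33}\rangle=-\zeta,\quad\langle E_{12}\rangle=-\gamma z\,\omega,\quad\langle E_{21}\rangle=-\frac{\beta\omega}z.\ }\tag{4.8}$$
The odd components vanish by weight conservation. In particular $\langle S_1^z\rangle=\frac12\langle E_{11}-E_{22}\rangle=-\frac12(1+r_1r_2)\,\omega$.

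By (3.16) and (3.17), the following quantities keep their values when $B,\kappa$ are replaced by $G,\hat\kappa$:
$$\langle B|B\rangle,\qquad\langle B|\Phi_3^*\Phi_3|B\rangle,\qquad\sum_{i,j\le2}\langle B|\Phi_i^*\,\phi(\kappa)_{ij}\,\Phi_j|B\rangle ,\tag{4.9}$$
where $\phi$ is any power series.

**The component $E_{33}$.** By (3.15) and (4.2),
$$-D_{33}=q^{-2}\,\frac{\rho_0(x)\rho_3(y)}{1-r_1x}\Big\langle\!\!\Big\langle\rho_1(w)\rho_2(u)\frac{(1-qr_1w)(1-q^2r_2u)}{1-qr_2w}\Big\rangle\!\!\Big\rangle .$$
The normalized average has weight $P_q(x,w)\theta(w^2)P_q(w,u)\theta(u^2)P_{1/q}(u,y)$. By (C.3) it is a $u$-average with $(s,t)=(q,1/q)$ followed by a $w$-average with $(s,t)=(q,1)$. By (C.2) it is regular for $0<|p|<1$.

At $p=q^2$, $x=z$ and $y=qz$, equations (4.3) and (A.2) give
$$\rho_1(w)=\frac1{(1-r_1w/q)(1-qr_2/w)\,\sigma_w(r_2/q)},\qquad\rho_2(u)=1-\frac{r_2}u,$$
$$\rho_0(z)=\rho_2(z),\qquad\rho_3(qz)=\frac1{\rho_1(qz)\rho_2(q^2z)\rho_2(z)}=(1-r_1z)(1-r_2z).$$
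By the first formula in (C.4), the $u$-average of $(1-q^2r_2u)(1-r_2/u)$ is $\sigma_w(qr_2)$. The second formula in (C.4) then gives
$$-\langle E_{33}\rangle=q^{-2}\sigma_z(r_1)\sigma_z(r_2)\ \mathbb E_{q,1}\Big[\frac1{\sigma_w(r_1/q)\,\sigma_w(r_2/q)}\Big].$$
Now use the partial fraction expansion
$$\frac{(b_1-b_2)(1-b_1b_2)}{\sigma_w(b_1)\sigma_w(b_2)}=\frac{b_1}{\sigma_w(b_1)}-\frac{b_2}{\sigma_w(b_2)}$$
and (C.6). This gives $\langle E_{33}\rangle=-\zeta$.

**Two linear relations.** Put $\tilde f=[F_{2,1},f]_q$ and $J=f_2-\gamma\tilde f$. The second row of (3.6), as used in step 3, reads
$$(\Phi_2-\gamma z\Phi_1)|B\rangle=-q^{-1}J\,\Phi_3|B\rangle .$$
The constant term of the first entry of $\langle B|\mathbf X^*\mathrm{adj}(1-u\kappa)$, for $X=F_2$, gives $\langle B|(f_2-q^{-1}\gamma\tilde f)=0$.

By (3.5) we also have $\tilde f=-[F_{1,1},f_2]_q$. Together with (A.5) this gives
$$[\Phi_1^*,f_2]=0,\qquad[\Phi_1^*,\tilde f]_{1/q}=-qz\,\Phi_3^*,\qquad[\Phi_2^*,f_2]_q=-q\,\Phi_3^*,\qquad[\Phi_2^*,\tilde f]=0 .$$
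The last relation follows from the second, because $[\tilde f,f]_{1/q}=0$ and $[\Phi_3^*,f]=0$. Hence
$$\langle B|(\Phi_1^*,\Phi_2^*)J=-q\,(-\gamma z,1)\,\langle B|\Phi_3^* .$$

Thus the $2\times2$ block $D'$ of $D(z,z)$ has the left eigenvector $(-\gamma z,1)$ with eigenvalue $-D_{33}$. Its trace is $1-D_{33}$, so its other eigenvalue is 1. Therefore
$$D'=1+\mathbf c\,(-\gamma z,1),\qquad(-\gamma z,1)\,\mathbf c=-D_{33}-1\tag{4.10}$$
for some column $\mathbf c$. This holds for all $p$. It expresses $\mathbf c$ through $D_{33}$ and $\mathrm{tr}\,\kappa D$, both of which are of the form (4.9).

**The last relation.** This is a Hellmann–Feynman argument. In (4.1), take the dual state belonging to $\epsilon\kappa$ and the state belonging to $\kappa$. The operator $U'$ does not depend on $\epsilon$, so (4.9) still applies. Put
$$\Gamma=\frac{(1-z_2\kappa)\,D\,(1-\epsilon z_1\kappa)^{-1}}{\varphi_{\epsilon\kappa}(z_1)\,g_3(y)} .$$
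By (3.6), (3.13) and (3.15), each trace $\mathrm{tr}\,\phi(\kappa)\Gamma$ is a linear combination of the quantities
$$\frac{\langle G|F_0(x)F_{1,i}F_{2,j}F_3(y)|G\rangle}{g_0^*(x)\,g_3(y)\,\mathcal N\,\langle G|G\rangle}.$$
Terms with $F_2$ to the left of $F_1$ are brought to this order by (3.5) and (3.7). The coefficients are independent of $y$ and invariant under $x\to1/x$.

These quantities are averages of the kind just computed, so they are regular for $0<|p|<1$. They are invariant under $x\to1/x$ and under $y\to p/y$, because $P_q(x,w)$, $P_{1/q}(u,y)$, $\rho_0/g_0^*$ and $\rho_3/g_3$ are.

Now set $p=q^2$ and $z_1=z_2=z$. The traces are then invariant under $z\to1/z$. Since $\varphi_\kappa(z)=1/\det(1-z\kappa)$, the relation $\mathrm{tr}\,D=1$ becomes
$$\mathrm{tr}\big[(1-\epsilon z\kappa)(1-z\kappa)^{-1}\Gamma\big]=\det(1-\epsilon z\kappa)\det(1-\kappa/z).$$
Subtract the same equation with $z\to1/z$ and differentiate at $\epsilon=1$. The result is
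$$\mathrm{tr}\big[\kappa\,\sigma_z(\kappa)^{-1}(D'-1)\big]=0 .$$
Insert (4.10), using $(-\gamma z,1)=(0,1)(1-z\kappa)$ and $(0,1)\kappa=\gamma(1,0)$. We find that the first entry of $(1-\kappa/z)^{-1}\mathbf c$ vanishes, so $\mathbf c$ is proportional to $(-\beta/z,1)^T$. The second equation in (4.10) fixes the factor to be $\omega$. This proves (4.8).

The derivation treats $r_1$ and $r_2$ differently, yet (4.8) is symmetric in them, as it must be. At $r_2=0$, $-\zeta$ reduces to the value of $\langle E_{33}\rangle$ in (4.5) for $L=1$. At $r_2=q^2r_1$ it reduces to the value for $L=2$, $r=r_2$.

By (4.7), the one-point functions of the t-J model are not occupation probabilities. They are the correlation functions of the vertex operator formulation, and we do not claim that $|B\rangle$ is a limit of finite-lattice ground states. We have not treated multi-site functions, other sectors, the three-eigenvalue diagonal K-matrices of [6], or the one-point functions of case II in other ranks.

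## Appendix A: Bosonization

We use the bosonization of [1], and of Koyama [17] for $N=0$, in rescaled variables and restricted to the kernel of the charges $\eta_0^j$.

The Cartan matrix has $a_{jj}=\nu_j+\nu_{j+1}$ and $a_{j-1,j}=a_{j,j-1}=-\nu_j$, with all other entries zero. For $1\le i,j<n$ and $m>0$,
$$[\alpha_{i,m},\alpha_{j,-m}]=m\,C_{ij}(m),\qquad C_{ij}(m)=q^m\frac{[a_{ij}m]}{[m]},\qquad[\partial_i,Q_j]=a_{ij}.\tag{A.1}$$
Define
$$\alpha_{0,m}=-\sum_{j=1}^{n-1}\frac{[(h-\mu_j)m]}{[hm]}\alpha_{j,m},\qquad\alpha_{n,m}=-\sum_{j=1}^{n-1}\frac{[\mu_jm]}{[hm]}\alpha_{j,m},\tag{A.2}$$
and define the zero modes for $j=0,n$ by the limit $m\to0$. For $1\le j<n$ this gives $C_{0j}=-q^m\delta_{j,1}$ and $C_{nj}=-\nu_nq^m\delta_{j,n-1}$. Also
$$C_{00}=q^m\frac{[(h-1)m]}{[hm]},\qquad C_{nn}=\nu_nq^m\frac{[(h-\nu_n)m]}{[hm]} .$$
Put
$$H_j^\pm(w)=\mp\sum_{m>0}\frac{\alpha_{j,\pm m}}mw^{\mp m},\qquad V_j(w)=e^{H_j^-(w)}e^{H_j^+(w)}e^{-Q_j}w^{-\partial_j}.$$
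In $V_0$ the two zero-mode factors are taken in the opposite order.

For each $j>M$ there are fermions with $\{\xi^j_m,\eta^j_{m'}\}=\delta_{m+m',0}$ and fields
$$\psi^j(w)=\sum_{m\ne0}\eta^j_mw^{-m},\qquad\chi^j(w)=\sum_{m\ne0}(q^{-m}-q^m)\xi^j_mw^{-m}.$$
For $j\le M$ set $\psi^j=\chi^j=1$. Up to constants and Klein factors, the currents are
$$F_0=V_0,\qquad F_j=w^{a_{jj}/2}V_j\psi^j\chi^{j+1}\quad(1\le j<n),\qquad F_n=w^{(\nu_n-1)/2}V_n\psi^n.\tag{A.3}$$
For $1\le j<n$, the mode $F_{j,m}$ is $q^{-m}$ times the Drinfeld generator $X^-_{j,m}$. The module $\mathcal H$ is the Fock module over the root lattice, with vacuum $|0\rangle$ of weight zero.

We include the parity operator in $F_0$. This turns the one graded commutator, that of $\Phi_M^*$ with $f_M$, into an ordinary one. It has no other effect, since all our states are even. Then $F_i$ and $F_j$ commute for $|i-j|\ge2$, except for the pair $F_0,F_n$. For $\{X,Y\}=\{F_{j-1},F_j\}$ and $t=t_j$,
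$$(u-tw)X(u)Y(w)=(tu-w)Y(w)X(u).\tag{A.4}$$
The vertex operators are $\Phi_1^*(z)=F_0(z)$, $\Phi_n(z)=F_n(q^hz)$ and
$$\Phi_j=\nu_j[\Phi_{j+1},f_j]_{t_{j+1}},\qquad\Phi^*_{j+1}=-\nu_jt_j^{-1}[\Phi_j^*,f_j]_{t_j}.\tag{A.5}$$

The elements $e=X^+_{1,0}$, $f=f_1$ and $k=q^{\partial_1}$ generate $U_q(sl_2)$, with
$$\Delta(e)=e\otimes1+k\otimes e,\qquad\Delta(f)=f\otimes k^{-1}+1\otimes f.\tag{A.6}$$
On $\mathbb C^2$ they act by $fv_1=v_2$, $ev_2=v_1$ and $k=\mathrm{diag}(q,q^{-1})$. The Fock modules are direct sums of finite-dimensional $U_q(sl_2)$-modules. The operators $F_j,\Phi_j,\Phi_j^*$ with $j\ge3$ commute with $e,f,k$.

For $X=F_0$ or $F_2$ we have $[e,X]=0$, $kX=qXk$ and the Serre relation $[[X,f]_q,f]_{1/q}=0$. These relations give
$$\mathbf X\,a=\Delta(a)\,\mathbf X,\qquad a\,\mathbf X^*=\mathbf X^*\Delta(a),\qquad a\in U_q(sl_2).\tag{A.7}$$

## Appendix B: Calculations with Gaussian states

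For $m>0$, the states (3.2) satisfy
$$\begin{aligned}\alpha_{j,m}|G\rangle&=(\tau_{j,m}-p^m\alpha_{j,-m})|G\rangle,&\xi_m|G\rangle&=p^m\xi_{-m}|G\rangle,&\eta_m|G\rangle&=-p^m\eta_{-m}|G\rangle,\\
\langle G|\alpha_{j,-m}&=\langle G|(\tau^*_{j,m}-\alpha_{j,m}),&\langle G|\xi_{-m}&=\langle G|\xi_m,&\langle G|\eta_{-m}&=-\langle G|\eta_m.\end{aligned}\tag{B.1}$$

**Derivation of (3.4).** The Baker–Campbell–Hausdorff formula gives
$$e^{H_j^+(w)}|G\rangle=\exp\Big(-\sum_m\frac{C_{jj}(m)}{2m}p^mw^{-2m}-\sum_m\frac{\tau_{j,m}}mw^{-m}\Big)\,e^{H_j^-(p/w)}|G\rangle .$$
For $1\le j<n$ the scalar is $(1-p/w^2)^{a_{jj}/2}g_j(w)$, by (3.3). So the bosonic part of $F_j(w)|G\rangle$ is $(w-p/w)^{a_{jj}/2}g_j(w)$ times a symmetric vector.

By (B.1), each fermion field contributes an antisymmetric vector, which is divisible by $w-p/w$. The current $F_j$ contains $1-a_{jj}/2$ such fields, so $F_j(w)|G\rangle/g_j(w)$ is antisymmetric. For $\langle G|$ the zero modes supply the extra factor $w^{-a_{jj}}$, and $(w^{-1}-w)^{a_{jj}/2}$ appears in the same way.

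For $j=n$ the scalar is $g_n(w)\exp\big(-\sum_mB_m\,p^mw^{-2m}/2m\big)$, where
$$B_m=C_{nn}(m)+\frac{q^{2m}-1}2\sum_{j=1}^{n-1}a_{jj}\frac{[2\mu_jm]}{[2hm]}=\frac{2q^{2hm}(q^{2m}-q^{2hm})}{1-q^{4hm}}+\nu_n-1 .$$
The sum telescopes because $\nu_j(a^{\mu_j}+a^{\mu_{j-1}})=\frac{a+1}{a-1}(a^{\mu_j}-a^{\mu_{j-1}})$, used with $a=q^{\pm2m}$.

The first term of $B_m$ gives $\varphi_0(p^{1/2}/w)$. If $\nu_n=-1$, the remaining term gives $(1-p/w^2)^{-1}$, which cancels against $w^{-1}\psi^n(w)$. The calculation for $F_0$ is the same, with the nodes in reverse order and $\nu_1=1$ in place of $\nu_n$.

**Derivation of (4.2).** Put $H_j=H_j^++H_j^-$. From (B.1), the normalized connected two-point functions are
$$\langle H_i(u)H_j(w)\rangle_c=-\sum_{m>0}\frac{C_{ij}(m)}{m(1-p^m)}\Big[\Big(\frac wu\Big)^m+\Big(\frac{pu}w\Big)^m+(uw)^m+\Big(\frac p{uw}\Big)^m\Big],\tag{B.2}$$
$$\langle\chi(u)\psi(w)\rangle=\sum_{m>0}\frac{(q^m-q^{-m})(u^m-u^{-m})(w^m-p^mw^{-m})}{1-p^m}\ \propto\ \frac wu\,\theta(u^2)\theta(w^2)P_q(u,w)P_{1/q}(u,w).\tag{B.3}$$
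The product form in (B.3) follows from (C.5).

Iterating (B.1) shows that $e^{\langle H_j(w)\rangle}$ is the product in (4.3), with $g_j,g_j^*$ replaced by the full right-hand sides of (3.3). For $1\le j<n$, the $\ell_j$ contribute
$$\exp\sum_m\frac{C_{jj}(m)-a_{jj}}{2m(1-p^m)}\big(w^{2m}+p^mw^{-2m}\big).$$
Together with the self-contraction from (B.2), this is a constant times $\theta(w^2)^{a_{jj}/2}$.

Suppose $F_{j-1}(u)$ stands to the left of $F_j(w)$. The bosons and zero modes give this pair the factor $[(w/u)^{1/2}P_q(u,w)]^{\nu_j}$. If $\nu_j=-1$, it is multiplied by (B.3). In both cases the pair contributes $(w/u)^{1/2}P_{t_j}(u,w)$, and the theta functions combine to one factor $\theta(w_j^2)$ for each $1\le j<n$.

Reversing the order of a pair exchanges $u$ and $w$. The relative sign is $-1$, by (A.4) and $(1-tw/u)P_t(u,w)=(1-tu/w)P_t(w,u)$. Collecting the factors that depend only on $w_0$ and $w_n$ into $\Omega$ gives (4.2).

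## Appendix C: Askey–Wilson averages

Let $(A_1,A_2,A_3,A_4)=(sx,\ s/x,\ ty,\ pt/y)$ and
$$W(w)=\frac{(w^2)_\infty(w^{-2})_\infty}{\prod_i(A_iw)_\infty(A_i/w)_\infty}.$$
For $|A_i|<1$, the Askey–Wilson integral [18] is
$$\oint_{|w|=1}\frac{dw}{2\pi iw}\,W(w)=\frac{2\,(A_1A_2A_3A_4)_\infty}{(p)_\infty\prod_{i<j}(A_iA_j)_\infty}.\tag{C.1}$$
Let $\mathbb E_{s,t}$ be the normalized average with this weight. Replacing $A_1$ by $p^mA_1$ gives
$$\mathbb E_{s,t}\big[(A_1w;p)_m(A_1/w;p)_m\big]=\frac{\prod_{i>1}(A_1A_i;p)_m}{(ps^2t^2;p)_m}.\tag{C.2}$$
So the average of any Laurent polynomial is a Laurent polynomial in $x,y,s,t,p$ divided by some $(ps^2t^2;p)_m$. This defines the average for general parameters.

We have
$$\theta(w^2)P_s(x,w)P_t(w,y)=W(w)\,\frac{w-s(x+1/x)+s^2/w}{w-1/w}.$$
Averaging over $w\to1/w$ turns the fraction into $(1-s^2)/2$. Then (C.1) gives
$$\oint\frac{dw}{2\pi iw}\,\theta(w^2)P_s(x,w)P_t(w,y)=\frac{(ps^2t^2)_\infty}{(p)_\infty(ps^2)_\infty(pt^2)_\infty}\,P_{st}(x,y).\tag{C.3}$$
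This is a non-symmetric form of the classical composition rule for the q-Hermite Poisson kernel. Each coefficient of its expansion is polynomial in $s$ and $t$, so it holds for all their values.

Write $\langle\!\langle\cdot\rangle\!\rangle$ for the normalized average with the integrand of (C.3) as weight. For $\phi(w)=\phi(1/w)$, the same symmetrization gives
$$\langle\!\langle s^2w+w^{-1}\rangle\!\rangle=s(x+x^{-1}),\qquad\Big\langle\!\!\Big\langle\frac{1-s^2bw}{1-bw}\,\phi(w)\Big\rangle\!\!\Big\rangle=\sigma_x(sb)\ \mathbb E_{s,t}\Big[\frac{\phi(w)}{\sigma_w(b)}\Big].\tag{C.4}$$

We also use the classical identity
$$\sum_{m>0}\frac{(a^m-a^{-m})(u^m-u^{-m})(w^m-p^mw^{-m})}{1-p^m}=\frac w{au}\,\frac{(p)_\infty^2\,\theta(a^2)\theta(u^2)\theta(w^2)}{\theta(wau)\theta(wa/u)\theta(wu/a)\theta(w/au)} .\tag{C.5}$$
Both sides continue to functions of $w$ that are invariant under $w\to pw$, change sign under $w\to p/w$, and have the same simple poles and residues. So they are equal.

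Finally, let $p=s^2t^2$, $x=z$ and $y=stz$, so that $(A_i)=(sz,\ s/z,\ pz/s,\ p/sz)$. Apply (C.5) with $a=sp^{-1/2}$, $u=z$ and $w$ replaced by $p^{1/2}w$. For $|p|<|s|<1$ and $|z|=|w|=1$ it gives
$$W(w)\ \propto\ (w-w^{-1})\sum_{m>0}\frac{s^m(1-t^{2m})(z^m-z^{-m})(w^m-w^{-m})}{1-p^m}.$$
Hence
$$\mathbb E_{s,t}\Big[\frac{w^m-w^{-m}}{w-w^{-1}}\Big]=s^{m-1}\,\frac{(1-p)(1-t^{2m})}{(1-t^2)(1-p^m)}\,\frac{z^m-z^{-m}}{z-z^{-1}} .$$
By (C.2) both sides are rational, so the restriction on $s$ can be dropped. Multiplying by $(r/s)^{m-1}$ and summing over $m$ gives
$$\mathbb E_{s,t}\big[1/\sigma_w(r/s)\big]=S_t(r).\tag{C.6}$$

## References

[1] K. Kimura, J. Shiraishi, J. Uchiyama, Commun. Math. Phys. **188** (1997), 367.

[2] W.-L. Yang, Y.-Z. Zhang, Nucl. Phys. **B547** (1999), 599; J. Math. Phys. **41** (2000), 5849.

[3] B. Davies, O. Foda, M. Jimbo, T. Miwa, A. Nakayashiki, Commun. Math. Phys. **151** (1993), 89.

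[4] M. Jimbo, R. Kedem, T. Kojima, H. Konno, T. Miwa, Nucl. Phys. **B441** (1995), 437.

[5] B.-Y. Hou, W.-L. Yang, Y.-Z. Zhang, Y. Zhen, *q-deformed supersymmetric t-J model with a boundary*, arXiv:nlin/0102025.

[6] T. Kojima, J. Math. Phys. **54** (2013), 043507.

[7] H. Furutsu, T. Kojima, J. Math. Phys. **41** (2000), 4413.

[8] T. Kojima, Y.-H. Quano, arXiv:nlin/0001038.

[9] P. Baseilhac, S. Belliard, arXiv:1211.6304.

[10] P. Baseilhac, T. Kojima, arXiv:1309.7785.

[11] G. Niccoli, V. Terras, arXiv:2608.22365.

[12] T. Bargheer, T. Batmunkh, P. Ryan, arXiv:2610.27062.

[13] T. Miwa, R. Weston, Nucl. Phys. **B486** (1997), 517.

[14] O. Babelon, Commun. Math. Phys. **139** (1991), 619; H. Rosengren, Contemp. Math. **254** (2000), 371.

[15] E. K. Sklyanin, J. Phys. **A21** (1988), 2375.

[16] A. P. Isaev, O. V. Ogievetsky, Nucl. Phys. **B760** (2007), 167.

[17] T. Kojima, arXiv:1807.02273; for $N=0$, Y. Koyama, Commun. Math. Phys. **164** (1994), 277.

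[18] R. Askey, J. Wilson, Mem. Amer. Math. Soc. **54** (1985), no. 319.
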